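\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theor}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\s}{{\sf S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\mo}[1]{\langle #1\rangle}
\DeclareMathOperator{\dbl}{dbl}
\DeclareMathOperator{\dup}{dup}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\St}{\mathrm{St}}
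\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title[Spin representations with three or more parts]{Decomposition numbers of spin representations of symmetric groups with three or more parts in characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the composition factors with at least $2m-1$ parts in reductions modulo 2 of spin representations of symmetric groups labelled by partitions with $m$ parts. Their multiplicities are bounded above by a product formula involving decomposition numbers of Specht modules with at most $m$ parts. We prove that the formula is always exact if and only if $m\leq 3$. We make it explicit for $m=3$, and for a family of columns for every $m$.
\end{abstract}

\maketitle

\section{Introduction}

In characteristic 0, a strict partition $\la$ of $n$ labels either one irreducible spin representation $S(\la,0)$ of a double cover of $\s_n$, or two of them, $S(\la,\pm)$. We write $S(\la,\eps)$ for any of these. The composition factors of a reduction modulo 2 of $S(\la,\eps)$ are simple $\s_n$-modules $D^\eta$, and their multiplicities do not depend on $\eps$.

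Few of these multiplicities are known. Benson \cite{ben} and Bessenrodt and Olsson \cite{bo} found the least dominant composition factor of each $S(\la,\eps)$. Wales \cite{wa} treated basic and second basic spin representations, Fayers \cite[Section 5]{fa} studied RoCK blocks, and Morotti \cite{mo2} proved row and column removal theorems.

The closest earlier work is Morotti's paper \cite{mo1} on partitions $\la$ with two parts. Let $\dbl(\mu)$ be obtained from $\mu$ by replacing each part $j$ by $\lceil (j+1)/2\rceil,\lfloor (j-1)/2\rfloor$. Theorems 1.5 and 1.6 of \cite{mo1} concern the numbers
\[[S(\la,\eps):D^{\dbl(\mu)}]\]
where $\la$ and $\mu$ both have two parts. They give exact values for most of them and upper bounds for the others.

Here we consider these numbers when $\la$ and $\mu$ both have $m$ parts, for arbitrary $m$. By \cite[Lemmas 2.1 and 2.2]{mo1} they account for all composition factors of $S(\la,\eps)$ with at least $2m-1$ parts. They form the diagonal blocks of the spin decomposition matrix when its rows and columns are grouped by number of parts.

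We need some notation to state the results. Put
\[\tau:=(4m-3,\ldots,9,5,1),\qquad \de:=(m-1,\ldots,1,0).\]
For $\ga\in\Z^m$ let
\[\overline\ga:=(\lceil\ga_1/2\rceil,\lfloor\ga_1/2\rfloor,\ldots,\lceil\ga_m/2\rceil,\lfloor\ga_m/2\rfloor).\]
Call $\nu\in\Z^{2m}$ \emph{restricted} if $\nu_{2m}$ and all the differences $\nu_j-\nu_{j+1}$ lie in $\{0,1\}$. A strict partition $\mu$ with $m$ parts for which $\dbl(\mu)$ is 2-regular can be written uniquely as
\[\mu=\tau+\ga+4\al,\]
with $\overline\ga$ restricted and $\al$ a partition with at most $m$ parts. There are $4^m$ possible $\ga$, one in each class modulo 4.

Let $A_\la:=\det(x_i^{\la_j})_{1\leq i,j\leq m}$. We record a column of the decomposition matrix as the polynomial
\[\mathcal D_\mu:=\sum_\la[S(\la,\eps):D^{\dbl(\mu)}]\,A_\la,\]
where $\la$ runs over the strict partitions with $m$ parts. The decomposition number is then the coefficient of $x^\la$. Put $C_\ga:=\mathcal D_{\tau+\ga}/A_\tau$. The subject of this paper is the formula
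\begin{equation}\label{main}
\mathcal D_{\tau+\ga+4\al}=C_\ga\sum_\be\,[S^{\de+2\be}:D^{\de+2\al}]\,A_{\tau+4\be}.
\end{equation}
Here $\be$ runs over the partitions of $|\al|$ with at most $m$ parts, and $S^{\de+2\be}$ is a Specht module. One inequality always holds.

\begin{theor}\label{Tineq}
For all $m$, $\ga$ and $\al$ as above, $C_\ga$ is a symmetric polynomial. For each strict partition $\la$, the coefficient of $x^\la$ on the left of \eqref{main} is at most the coefficient on the right.
\end{theor}

We write $\mo{\xi}$ for the monomial symmetric polynomial of type $\xi$, in as many variables as $\xi$ has entries. Let $\zeta:=e^{\pi i/4}$, and for a polynomial $q$ in $2m$ variables put
\[\theta q:=q(\zeta x_1,\zeta^{-1}x_1,\ldots,\zeta x_m,\zeta^{-1}x_m).\]
Let $\iota(\ga)\in\{0,1\}$ be the parity of $|\ga|$. The next theorem gives whole columns, for any number of parts.

\begin{theor}\label{Tall}
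Let $m\geq1$ and suppose that $\overline\ga=(e^{2m})+(3^a,2^b,1^c,0^d)$ is restricted, where $e=\overline\ga_{2m}$ and $a,b,c,d\geq0$. Then \eqref{main} holds for every $\al$, and
\[C_\ga=2^{-\iota(\ga)/2}(x_1\cdots x_m)^{2e}\sum_{j=0}^{\min\{a,d\}}\binom{\min\{b,c\}+j}{j}\,\theta\mo{3^{a-j},2^{b+j},1^{c+j},0^{d-j}}.\]
\end{theor}

The hypothesis can be read off from $\mu$. Replace its parts by $00$, $10$, $11$ or $01$ according as they are congruent to $1$, $2$, $3$ or $0$ modulo 4. The resulting word must change letter at most three times. For $m\leq2$ this is no condition. For three parts we can remove the condition as well.

\begin{theor}\label{Tthree}
If $m=3$ then \eqref{main} holds for all $\ga$ and $\al$. For $\ga_3\leq1$ the polynomial $C_\ga$ is given in Table \ref{tab}, and $C_{\ga+(2,2,2)}=(x_1x_2x_3)^2C_\ga$.
\end{theor}

\begin{table}[ht]
\small
\[\begin{array}{c|l||c|l}
\ga&C_\ga&\ga&C_\ga\\ \hline
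000&1&221&\mo{221}\\
100&\mo{100}&321&2\mo{321}\\
200&\mo{200}+2\mo{110}&421&\mo{421}+2\mo{331}\\
300&\mo{300}&521&2\mo{521}+2\mo{422}\\
210&\mo{210}+2\mo{111}&431&2\mo{431}\\
310&2\mo{310}&531&2\mo{531}+2\mo{432}\\
410&\mo{410}&631&2\mo{631}+2\mo{532}\\
510&2\mo{510}+2\mo{420}+4\mo{411}&441&\mo{441}\\
220&\mo{220}+2\mo{211}&541&2\mo{541}+2\mo{442}\\
320&\mo{320}+2\mo{311}&641&\mo{641}+2\mo{551}+2\mo{542}\\
420&\mo{420}+2\mo{411}+2\mo{330}&651&2\mo{651}+2\mo{642}+4\mo{552}\\
520&\mo{520}+2\mo{511}+2\mo{421}&430&\mo{430}\\
630&\mo{630}+2\mo{531}+\mo{432}&530&2\mo{530}+2\mo{431}\\ \hline
730&\multicolumn{3}{l}{2\mo{730}+2\mo{640}+4\mo{541}+4\mo{442}+4\mo{433}}\\
731&\multicolumn{3}{l}{2\mo{731}+2\mo{641}+2\mo{542}+4\mo{533}}\\
741&\multicolumn{3}{l}{2\mo{741}+2\mo{543}}\\
751&\multicolumn{3}{l}{2\mo{751}+2\mo{742}+2\mo{643}+4\mo{553}}\\
851&\multicolumn{3}{l}{2\mo{851}+2\mo{842}+4\mo{743}+4\mo{644}+4\mo{554}}\\
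951&\multicolumn{3}{l}{2\mo{951}+2\mo{942}+2\mo{861}+4\mo{852}+4\mo{753}+6\mo{654}+8\mo{555}}
\end{array}\]
\caption{The polynomials $C_\ga$ for $m=3$.}\label{tab}
\end{table}

One would like \eqref{main} to hold in general. It does not, and Theorem \ref{Tthree} is the last case in which it holds for all columns.

\begin{theor}\label{Tfail}
For every $m\geq4$ there are $\ga$ and $\al$ for which \eqref{main} is false.
\end{theor}

For $\ga=0$, Theorem \ref{Tall} gives
\[[S(\tau+4\be,0):D^{\dbl(\tau+4\al)}]=[S^{\de+2\be}:D^{\de+2\al}].\]
This case is essentially \cite[Lemma 5.1]{mo1} when $m=2$, and in RoCK blocks it is closely related to \cite[Section 5]{fa}. It shows that the Specht module multiplicities in \eqref{main} cannot be avoided. They are the Weyl multiplicities of tilting modules for $\GL_m$, for which no closed formula is known when $m\geq3$.

We do not treat composition factors with at most $2m-2$ parts, which for $m=2$ are the subject of \cite[Theorem 1.4]{mo1}. Also, our proof of Theorem \ref{Tfail} shows that \eqref{main} fails with $|\ga|+4|\al|\in\{20,24\}$, but it does not single out the pair $(\ga,\al)$.

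The proofs use the link between symmetric groups and tilting modules due to Donkin \cite{do} and Erdmann \cite{er}, and the Steinberg quotients studied by Sobaje \cite{so}. For Theorems \ref{Tall} and \ref{Tthree} we show that certain tilting modules for $\GL_{2m}$ stay indecomposable over the first Frobenius kernel. These are instances of Donkin's tilting module conjecture, none of which we assume. The case of $\SL_4$ is in \cite{bnps2}, the difficulty of $\SL_6$ in characteristic 2 is discussed in \cite[Section 6]{bnps1}, and \cite{bnps4} is a recent survey. Theorem \ref{Tfail} is possible only because the conjecture fails for $\SL_8$. Such a failure would not by itself imply the theorem, since most tilting modules are not seen by spin representations (Lemma \ref{Lvis}). The use of parity sheaves and Euler classes to detect summands of projective modules follows \cite{jmw,wi}.

Section \ref{s2} translates the problem into tilting characters and proves Theorem \ref{Tineq}. Section \ref{s3} gives methods for decomposing induced projective modules. Theorems \ref{Tall}, \ref{Tthree} and \ref{Tfail} are proved in Sections \ref{s4}, \ref{s5} and \ref{s6}. Appendix \ref{app} contains examples.

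\section{Notation and basic results}\label{s2}

Let $k:=\overline\F_2$, $N:=2m$, $G:=\GL_N(k)$ and $\rho:=(N-1,\ldots,1,0)$. We write $h(\la)$ for the number of parts of $\la$ and $\la'$ for its conjugate. The reverse of a sequence $\nu$ is $w_0\nu$, and $\dup(\al):=(\al_1,\al_1,\ldots,\al_m,\al_m)$. Then
\[\dbl(\tau+\ga+4\al)=\rho+\overline\ga+2\dup(\al).\]

Characters of $G$-modules are written in the variables $y_1,\ldots,y_N$, and $s_\xi$ is a Schur polynomial. The simple, Weyl and indecomposable tilting modules are $L(\xi)$, $\Delta(\xi)$ and $T(\xi)$. Let $G_r$ be the $r$th Frobenius kernel, let $G_rT$ be its product with the diagonal torus, and write $[r]$ for the Frobenius twist. Put $\sigma_r:=(2^r-1)\rho$ and $\St_r:=T(\sigma_r)=\Delta(\sigma_r)$. We use the following facts, which hold for every general linear group over $k$.

\begin{itemize}
\item[(T1)] If $\eta$ is 2-regular then $\sum_\xi[S^\xi:D^\eta]s_\xi$ is $\ch T(\eta)$ when $h(\eta)\leq N$, and is $0$ otherwise \cite{do,er}.
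\item[(T2)] For dominant $\nu$ and $\kappa$, the module $T(\sigma_r+\nu)$ is projective over $G_rT$, and $T(\sigma_r+\nu)\otimes T(\kappa)^{[r]}$ is tilting. This product is indecomposable if $T(\sigma_r+\nu)$ is indecomposable over $G_r$ \cite[II.E.8, II.E.9]{ja}.
\item[(T3)] The multiplicity of $T(\kappa)$ in $\Lambda^{a_1}k^N\otimes\cdots\otimes\Lambda^{a_l}k^N$ is the dimension of the $(a_1,\ldots,a_l)$-weight space of the $\GL_l$-module $L(\kappa')$ \cite[Section 3]{do}.
\end{itemize}

For a partition $\nu$ with $h(\nu)\leq N$ put
\[t_r(\nu):=\ch T(\sigma_r+\nu)/\ch\St_r,\qquad t(\nu):=t_1(\nu).\]
Projective $G_rT$-modules are filtered by baby Verma modules. Hence $t_r(\nu)$ is a symmetric polynomial with non-negative coefficients, equal to $\mo\nu$ plus terms lower in the dominance order. Adding $(1^N)$ to $\nu$ multiplies $t_r(\nu)$ by $y_1\cdots y_N$. Taking dual modules gives
\[t_r((j^N)-w_0\nu)=(y_1\cdots y_N)^j\,t_r(\nu)(y^{-1})\qquad(j\geq\nu_1),\]
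which we call \emph{duality}. Inequalities between polynomials are meant coefficientwise.

\begin{lemma}\label{Lspin}
For a partition $\nu$ with $h(\nu)\leq N$,
\[\sum_{h(\la)=m}[S(\la,\eps):D^{\rho+\nu}]\,A_\la=2^{-\iota(\nu)/2}A_\tau\,\theta t(\nu).\]
\end{lemma}

\begin{proof}
Let $\pi$ be a partition of $n$ into odd parts. Let $\psi^\la(\pi)$ be the value of the character of $S(\la,\eps)$ on an element of odd order with cycle type $\pi$. Let $a(\la)\in\{0,1\}$ be the parity of $n-h(\la)$. Schur's formula \cite[Section 7]{st} expresses $2^{h(\pi)/2}p_\pi$ in terms of the Schur functions $P_\la$, using the lift of $\pi$ on which the basic spin character is positive. On the lift of odd order, a cycle of length $j$ contributes to the basic spin character the sign
\[\prod_{i=1}^{(j-1)/2}2\cos(2\pi i/j)=(-1)^{(j^2-1)/8}=(\zeta^j+\zeta^{-j})/\sqrt2.\]
As $\theta p_j=(\zeta^j+\zeta^{-j})p_j$, Schur's formula becomes
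\[\theta p_\pi=\sum_\la2^{(h(\la)+a(\la))/2}\psi^\la(\pi)P_\la(x_1,\ldots,x_m).\]

Let $\Phi$ be the character of the projective cover of $D^{\rho+\nu}$ for $\s_n$. By (T1), $\ch T(\rho+\nu)=\sum_\pi z_\pi^{-1}\Phi(\pi)p_\pi$, and only partitions $\pi$ with odd parts contribute. The orthogonality relations for Brauer characters give
\[\theta\ch T(\rho+\nu)=\sum_{h(\la)\leq m}2^{(h(\la)+a(\la))/2}[S(\la,\eps):D^{\rho+\nu}]P_\la.\]
Since $\ch\St_1=\prod_{i<j}(y_i+y_j)$, the left side is
\[2^{m/2}x_1\cdots x_m\prod_{i<j}(x_i+x_j)^2(x_i^2+x_j^2)\cdot\theta t(\nu).\]
It vanishes at $x_m=0$, so only terms with $h(\la)=m$ occur. For these $a(\la)=\iota(\nu)$ and $P_\la=\prod_{i<j}(x_i+x_j)\cdot A_\la/A_\de$. The lemma follows because $A_\tau=x_1\cdots x_m\prod_{i<j}(x_i^4-x_j^4)$.
\end{proof}

Let $\chi_\al$ be the character of the tilting $\GL_m$-module of highest weight $\al$, evaluated at $x_1^4,\ldots,x_m^4$. By (T1) and (T2) for $\GL_m$,
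\begin{equation}\label{Echi}
A_\tau\chi_\al=\sum_\be[S^{\de+2\be}:D^{\de+2\al}]A_{\tau+4\be}.
\end{equation}

\begin{lemma}\label{Lfrob}
Let $\kappa$ be a partition with $h(\kappa)\leq N$. Then $\theta\ch T(\kappa)^{[1]}$ equals $\chi_\al$ if $\kappa=\dup(\al)$, and is $0$ if $\kappa$ is not of this form.
\end{lemma}

\begin{proof}
It is enough to compare the two linear maps on products $e_{a_1}\cdots e_{a_l}$ of elementary symmetric polynomials. We have $\theta e_j(y^2)=e_{j/2}(x^4)$ for even $j$ and $\theta e_j(y^2)=0$ for odd $j$. So the first map sends the product to $\prod_ie_{a_i/2}(x^4)$ if all $a_i$ are even, and to 0 otherwise. By (T3) the second map does the same, since $L(\dup(\al)')=L(2\al')=L(\al')^{[1]}$.
\end{proof}

\begin{lemma}\label{Lvis}
We have $\theta t(\nu)=0$ unless $\nu=\overline\ga+2\dup(\al)$ with $\overline\ga$ restricted. The remaining $\theta t(\nu)$ are linearly independent. Formula \eqref{main} is equivalent to
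\begin{equation}\label{Efac}
\theta t(\overline\ga+2\dup(\al))=\theta t(\overline\ga)\,\chi_\al,
\end{equation}
and it holds for all $\al$ if $T(\rho+\overline\ga)$ is indecomposable over $G_1$.
\end{lemma}

\begin{proof}
Write $\nu=\nu^0+2\kappa$ with $\nu^0$ restricted and $\kappa$ a partition. Every restricted sequence has the form $\overline\ga$. By (T2),
\begin{equation}\label{Esum}
t(\nu^0)\ch T(\kappa)^{[1]}=t(\nu)+\text{(a sum of further terms $t(\eta)$)},
\end{equation}
and there are no further terms if $T(\rho+\nu^0)$ is indecomposable over $G_1$. By Lemma \ref{Lspin}, each $A_\tau\theta t(\eta)$ is a non-negative combination of the $A_\la$. Thus the first statement follows from Lemma \ref{Lfrob}.

The second statement follows from Lemma \ref{Lspin} and Benson's theorem \cite[Theorem 1.2]{ben}: if $\dbl(\mu)$ is 2-regular, then it labels a composition factor of $S(\mu,\eps)$, and the label of every composition factor dominates it. The last statement follows from Lemmas \ref{Lspin} and \ref{Lfrob} and from \eqref{Echi}.
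\end{proof}

\begin{proof}[Proof of Theorem \ref{Tineq}]
By Lemma \ref{Lspin},
\begin{equation}\label{EC}
C_\ga=2^{-\iota(\ga)/2}\,\theta t(\overline\ga),
\end{equation}
which is a symmetric polynomial. For the inequality, apply $2^{-\iota(\ga)/2}A_\tau\theta$ to \eqref{Esum} with $\nu^0=\overline\ga$ and $\kappa=\dup(\al)$.
\end{proof}

We will test indecomposability over $G_1$ by letting $r$ grow. For restricted $\nu$, let $Q(\nu)$ be the projective cover of the $G_1T$-module $L(\rho+w_0\nu)$. It has highest weight $\rho+\nu$ and is indecomposable over $G_1$ \cite[II.11]{ja}.

\begin{lemma}\label{Lstable}
We always have $t_r(\nu)\leq t(\nu)$. If $\nu$ is restricted and $r$ is large, then $t_r(\nu)\ch\St_1=\ch Q(\nu)$. In particular, if also $t(\nu)=t_r(\nu)$, then $T(\rho+\nu)$ is indecomposable over $G_1$.
\end{lemma}

\begin{proof}
The tilting module $T(\rho+\nu)\otimes\St_{r-1}^{[1]}$ has character $t(\nu)\ch\St_r$, and $T:=T(\sigma_r+\nu)$ is a summand of it. This gives the inequality.

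Also $T$ is a summand of $\St_r\otimes T(\nu)$. The weights of the $G$-module $\End_{G_r}(\St_r\otimes T(\nu))$ are the weights of $T(\nu)\otimes T(\nu)^*$ which are divisible by $2^r$. For large $r$ only the zero weight is left, and then $G$ acts trivially. So $\End_{G_r}(T)=\End_G(T)$ is local, and $T$ is the indecomposable projective $G_rT$-module of highest weight $\sigma_r+\nu$. By \cite[II.11.15]{ja} its character is $\ch Q(\nu)\ch\St_{r-1}^{[1]}$.

The last statement holds since a projective $G_1T$-module is determined by its character.
\end{proof}

We also need one standard consequence of projectivity.

\begin{lemma}\label{Lrec}
Let $\nu$ be restricted and $\xi$ dominant. Suppose that $\Delta(\xi)$ has no composition factor $L(\rho+w_0\nu)\otimes L(\kappa)^{[1]}$ with $\kappa\neq0$. Let $q_\eta$ be the coefficient of $y^\eta$ in $t_r(\nu)$, with $r$ large. Then
\[[\Delta(\xi):L(\rho+w_0\nu)]=\sum_{w\in\s_N}\sgn(w)\,q_{w(\xi+\rho)-2\rho}.\]
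\end{lemma}

\begin{proof}
For projective $Q$, the character of $\Hom_{G_1}(Q,M)$ depends bilinearly on the characters of $Q$ and $M$. So by Lemma \ref{Lstable}, the character of $\Hom_{G_1}(Q(\nu),\Delta(\xi))$ is obtained by applying $\Hom_{G_1}(\St_1,-)$ to $\sum_\eta q_\eta s_{\xi-\eta}$. This operation sends $s_{\rho+2\kappa}$ to $s_\kappa(y^2)$ and kills all other Weyl characters. The coefficient of $s_0$ in the result is the stated sum. By hypothesis the character is a constant, equal to the stated multiplicity.
\end{proof}

\section{Projective modules}\label{s3}

Let $P^\eta$ be the projective cover of $D^\eta$ as a module for the symmetric group, and let $f_0,f_1$ be the $i$-induction functors \cite[Chapter 11]{kl}. For $i\in\{0,1\}$ let $F_i^{(a)}$ be the operator on polynomials given by
\[F_i^{(a)}y^\xi:=y^\xi\sum_J\prod_{j\in J}y_j,\]
where $J$ runs over the $a$-subsets of $\{j:\xi_j\equiv i\bmod2\}$. For a composition $\ba=(a_1,\ldots,a_l)$, with zero parts allowed, put
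\[q_\ba:=\cdots F_0^{(a_3)}F_1^{(a_2)}F_0^{(a_1)}1.\]

An \emph{$\ba$-path} is a sequence $(B_1,\ldots,B_N)$ of subsets of $\{1,\ldots,l\}$ with two properties. Each $j$ lies in exactly $a_j$ of the sets, and the $i$th smallest element of each set is congruent to $i$ modulo 2. The \emph{shape} of the path is $(|B_1|,\ldots,|B_N|)$. The coefficient of $y^\xi$ in $q_\ba$ is the number of $\ba$-paths of shape $\xi$. Define integers $c_r(\ba,\nu)$ by
\[q_\ba=\sum_\nu c_r(\ba,\nu)\,t_r(\nu).\]

\begin{lemma}\label{Lind}
The integer $c_r(\ba,\nu)$ is the multiplicity of $P^{\sigma_r+\nu}$ as a summand of $\cdots f_1^{(a_3)}f_0^{(a_2)}f_1^{(a_1)}P^{\sigma_r}$. In particular it is non-negative. Moreover $q_{\nu'}$ is $\mo\nu$ plus lower terms, so that $c_r(\nu',\nu)=1$ and $t_r(\nu)\leq q_{\nu'}$.
\end{lemma}

\begin{proof}
By (T1), $S^{\sigma_r}$ is the only constituent of $P^{\sigma_r}$ with at most $N$ parts. As $N$ is even, the node following the end of row $j$ of $\sigma_r+\xi$ has residue $\xi_j+1$. So, after discarding partitions with more than $N$ parts, the branching rule says that $f_{1-i}^{(a)}$ sends $q\ch\St_r$ to $(F_i^{(a)}q)\ch\St_r$ for every symmetric polynomial $q$. The first statement now follows from (T1).

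The first $j$ columns of the shape of a $\nu'$-path contain at least $\nu'_1+\cdots+\nu'_j$ nodes, and exactly one path has shape $\nu$. This gives the last statement.
\end{proof}

We bound $c_r(\ba,\nu)$ from above for large $r$, and we compute it geometrically for $r=1$. For sets $B,B'$ put
\[d(B,B'):=\sum_{j\in B'\setminus B}(-1)^{|B\cap\{1,\ldots,j-1\}|+j-1}.\]
The \emph{degree} of a path is $\sum_{i<j}d(B_i,B_j)$. Let $p_{\ba,\nu}(v)$ be the sum of $v^{\deg}$ over the $\ba$-paths of shape $\nu$.

\begin{lemma}\label{Lgraded}
For large $r$, $c_r(\ba,\nu)$ is the value at $v=1$ of a Laurent polynomial $c(v)$ with $c(v)=c(v^{-1})$ and $0\leq c(v)\leq p_{\ba,\nu}(v)$.
\end{lemma}

\begin{proof}
We use the grading on the group algebras of symmetric groups \cite{bk1,bk2}. Let $c(v)$ be the graded version of the multiplicity in Lemma \ref{Lind}. It is invariant under $v\mapsto v^{-1}$, since simple modules are self-dual and divided powers of restriction functors commute with duality. It is bounded by the graded multiplicity of $S^{\sigma_r+\nu}$ in the induced module.

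By \cite{bk2} the latter multiplicity is computed in the Fock space of \cite{llt}. There each node added by $f_i^{(a)}$ contributes to the exponent of $v$ the number of addable $i$-nodes above it which are not added, minus the number of removable $i$-nodes above it. For large $r$, each row above the $N$th has either an addable or a removable $i$-node at every stage, and not both. So the total exponent is the degree of the path.
\end{proof}

Now consider nilpotent representations of the cyclic quiver with two vertices. These are $\Z/2$-graded complex vector spaces with an odd nilpotent operator $u$. For a partition $\nu$ let $X_\nu:=\bigoplus_j\C[u]/(u^{\nu_j})$, with even generators. Let $X^i$ be the span of the $u^i$-multiples of the generators, and let $O_\nu$ be the orbit of $X_\nu$. If the even and odd parts have dimensions $d_0$ and $d_1$, then
\[\dim O_\nu=d_0^2+d_1^2-\dim\End X_\nu.\]
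Here $\dim\Hom(X_{(i)},X_{(j)})$ is the number of even integers in $[\max\{0,j-i\},j)$.

Fix a graded space $K_0$. Let $E_\ba$ be the variety of pairs consisting of an odd operator $u$ on $K_0$ and a $u$-stable graded flag $K_0\supseteq K_1\supseteq\cdots\supseteq K_l=0$, such that $R_j:=K_{j-1}/K_j$ has dimension $a_j$ and parity $j-1$. It is a vector bundle over a product of flag varieties. Its dimension is $\sum_{i<j}a_ia_j$, and in $K$-theory
\begin{equation}\label{Etan}
TE_\ba=\sum_{i<j,\ j-i\text{ even}}R_j^*R_i+\sum_{i<j,\ j-i\text{ odd}}R_i^*R_j.
\end{equation}

Let $\pi$ be the map which forgets the flag, and let $Y_\nu:=\pi^{-1}(X_\nu)$. The preimage of a transversal slice to $O_\nu$ is smooth, of dimension $\dim E_\ba-\dim O_\nu$. Intersecting cycles in this preimage gives the \emph{intersection form} on $H_*(Y_\nu,\F_2)$. If $Y_\nu$ is smooth, this is the form $\int e(\cN)\omega\omega'$ on $H^*(Y_\nu,\F_2)$, where $e(\cN)$ is the Euler class of the normal bundle
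\[\cN=TE_\ba-TY_\nu-\dim O_\nu.\]
An integer in such a formula stands for a trivial bundle.

\begin{lemma}\label{Lgeom}
If $h(\nu)\leq N$ then $c_1(\ba,\nu)$ is the rank of the intersection form on $H_*(Y_\nu,\F_2)$.
\end{lemma}

\begin{proof}
View the $D^\eta$ as modules for the KLR algebras of the cyclic quiver \cite{bk1}. Suppose that $D$ is a simple module and that $j$ is maximal such that some word of $D$ starts with $i^j$. Then the corresponding restriction of $D$ is $L(i^j)\boxtimes D'$ with $D'$ simple, and $D'$ determines $D$ \cite[Section 3.2]{khl}.

We have $P^\rho=\cdots f_0^{(3)}f_1^{(2)}f_0P^\varnothing$, which corresponds to the word $0\,1^2\,0^3\cdots$ with $N-1$ blocks. The first $j$ blocks of this word occur only for the staircase with $j$ rows, which has no addable node of the residue just used. So in a word of $D^\eta$ which starts with these blocks, the $j$th block cannot be lengthened. Removing the blocks one at a time from $D^\eta$ therefore gives either 0 or a simple module $D'_\eta$, and the non-zero $D'_\eta$ are pairwise non-isomorphic.

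Interchange the names of the two vertices, and let $P_\ba$ be the projective module for the KLR algebra attached to the divided power word $0^{(a_1)}1^{(a_2)}\cdots$. By Lemma \ref{Lind} and Frobenius reciprocity, $c_1(\ba,\nu)=\dim\Hom(P_\ba,D'_{\rho+\nu})$. Define an additive map $\phi$ on projective modules by sending the cover of $D'_{\rho+\nu}$ to $t(\nu)$ when $h(\nu)\leq N$, and all other indecomposables to 0. Then $\phi(P_\ba)=q_\ba$.

The KLR algebra over $k$ is the extension algebra of the complexes $\pi_*k_{E_\ba}$ for complete flags. This is proved in \cite[Section 2]{ma}, where it is noted that the result holds for all quivers without loops; see also \cite{wi}. So, up to shifts, projective modules correspond to sums of summands of these complexes, and $P_\ba$ corresponds to $\pi_*k_{E_\ba}$. There are finitely many nilpotent orbits, and their stabilisers are extensions of products of general linear groups by unipotent groups. The fibres of $\pi$ have affine pavings \cite[Section 6.3]{es}. Hence the indecomposable summands are shifts of the parity sheaves $\cE(O)$ of \cite{jmw}.

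Put $\psi(\cE):=\sum_{h(\nu)\leq N}\dim(\cE_{X_\nu})\mo\nu$, using total dimensions of stalks. The points of $Y_\nu$ fixed by the torus which scales the summands of $X_\nu$ correspond to the $\ba$-paths of shape $\nu$. So $\psi(\pi_*k_{E_\ba})=q_\ba$. The $P_\ba$ span the rational Grothendieck group, because the characters of simple modules are linearly independent. Thus $\phi=\psi$.

The union of the $O_\nu$ with $h(\nu)\leq N$ is open in the nilpotent cone, since it consists of the representations generated by $N$ even vectors. So $\psi(\cE(O))=0$ for all other orbits $O$. On the other hand $\psi(\cE(O_\nu))$ is $\mo\nu$ plus lower terms, so it must be $t(\nu)$. Therefore $c_1(\ba,\nu)$ is the number of summands of $\pi_*k_{E_\ba}$ which are shifts of $\cE(O_\nu)$. By \cite[Theorem 3.13]{jmw} this number is the rank of the intersection form.
\end{proof}

To compute Euler classes we use the following formula \cite[Chapter 4]{fp}. Let $\mathcal W$ and $U$ be bundles of ranks $n$ and $i$, and let $V$ be the tautological subbundle on the Grassmann bundle $\Gr(j,\mathcal W)$. Then the pushforward to the base satisfies
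\begin{equation}\label{Epush}
e(U^*V)\,s_\be(V)\ \longmapsto\ \pm s_{\be+((i+j-n)^j)}(\mathcal W-U)\qquad(h(\be)\leq j).
\end{equation}
Here $s_\be=\det(h_{\be_a-a+b})$, and modulo 2 the class $\sum_ah_a$ is the inverse of the total Chern class.

\begin{lemma}\label{Ltower}
Let $1\leq b\leq a$ and $s\geq a+b$. Put
\[\ba=(2s-a,\,2s-a-b,\,s,\,a+b,\,a),\qquad\nu=(3^s,2^s).\]
Then $Y_\nu$ is the smooth variety of subspaces $W\subseteq X^2$ and $V_1\subseteq V_2\subseteq u^{-1}W\subseteq X^1$ with $\dim W=\dim V_1=a$ and $\dim V_2=a+b$. Its normal bundle is
\[\cN=U_1^*V_1+U_2^*V_2,\qquad U_1:=u^{-1}W/V_2,\quad U_2:=X^2/W.\]
Let $Z$ be the bundle $\Gr(a+b,W\oplus W)$ over $\Gr(a,s)$, and denote its tautological bundle also by $V_2$. If $\be\subseteq(b^a)$ and $g$ is a polynomial in the Chern classes of $V_2$ and $W$, then modulo 2
\[\int_{Y_\nu}e(\cN)\,s_\be(V_1)\,g=\int_Zs_{\be+((s-2b)^a)}(2V_2-W)\,g.\]
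\end{lemma}

\begin{proof}
Here $u:X^0\to X^1$ is bijective and $u:X^1\to X^2$ is surjective. Let $V_1'\subseteq X^0$ be the preimage of $V_1$. The flags in $Y_\nu$ are
\[K_1=V_1'+X^1+X^2,\quad K_2=V_1'+V_2+X^2,\quad K_3=V_2+W,\quad K_4=W.\]
So $R_1=2s-V_1$, $R_2=2s-V_2$, $R_3=V_1+U_2$, $R_4=V_2$ and $R_5=W$, where $U_1=s+W-V_2$ and $U_2=s-W$. Substituting in \eqref{Etan} gives
\[TE_\ba=\bigl(W^*U_2+V_2^*U_1+V_1^*(V_2-V_1)\bigr)+U_1^*V_1+U_2^*V_2+8s^2.\]
The bracket is $TY_\nu$, and $\dim O_\nu=8s^2$. This gives $\cN$.

By \eqref{Epush}, forgetting $V_1$ sends $e(U_1^*V_1)s_\be(V_1)$ to $\pm s_{\be+((s-2b)^a)}(2V_2-W)$. Next, forgetting $V_2$ sends $e(U_2^*V_2)s_\kappa(V_2)$ to $\pm s_{\kappa+((b-a)^{a+b})}(2W)$ for every $\kappa$. Again by \eqref{Epush}, this is also the pushforward of $s_\kappa(V_2)$ from $Z$, up to sign.
\end{proof}

The classes $s_\be(V_1)g$ in Lemma \ref{Ltower} span $H^*(Y_\nu,\F_2)$.

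\section{Proof of Theorem \ref{Tall}}\label{s4}

\begin{lemma}\label{Lthree}
Let $\nu=(3^a,2^b,1^c,0^d)$ with $a+b+c+d=N$. For $r=1$ and for all large $r$,
\[t_r(\nu)=\sum_{j=0}^{\min\{a,d\}}\binom{\min\{b,c\}+j}{j}\mo{3^{a-j},2^{b+j},1^{c+j},0^{d-j}}.\]
\end{lemma}

\begin{proof}
By duality we may assume that $b\geq c$. We write sets as strings of digits. Consider a $\nu'$-path in which exactly $j$ sets are equal to $3$. Its other non-empty sets are $a-j$ copies of $123$, $b+j$ copies of $12$ and $c$ copies of $1$. So the stated sum is $q_{\nu'}$.

If the shape of the path is a partition, the only non-zero terms in its degree are
\[d(12,3)=1,\qquad d(3,1)=1,\qquad d(1,3)=-1.\]
So the degree is at least $j(b+j)-jc$, which is positive for $j>0$. By Lemma \ref{Lgraded}, $t_r(\nu)=q_{\nu'}$ for large $r$. Finally $t_r(\nu)\leq t(\nu)\leq q_{\nu'}$ by Lemmas \ref{Lstable} and \ref{Lind}.
\end{proof}

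The case $a=0$ of this lemma is due to Donkin \cite[Section 5]{do}.

\begin{proof}[Proof of Theorem \ref{Tall}]
By Lemmas \ref{Lthree} and \ref{Lstable}, $T(\rho+\overline\ga)$ is indecomposable over $G_1$. So \eqref{main} holds by Lemma \ref{Lvis}. The formula for $C_\ga$ follows from \eqref{EC} and Lemma \ref{Lthree}, as $\theta(y_1\cdots y_N)=(x_1\cdots x_m)^2$.
\end{proof}

\section{Proof of Theorem \ref{Tthree}}\label{s5}

Let $N=6$. We write weights and compositions as strings of digits. Six restricted weights with last entry 0 are not covered by Lemma \ref{Lthree}. They are the dual pairs $433210$, $432110$ and $443210$, $432100$, and the self-dual weights $432210$ and $543210$. Applying the operators $F_i^{(a)}$ gives
\begin{align*}
q_{5431}&=\mo{433210}+2\mo{432211}+2\mo{333220}+6\mo{332221},\\
q_{5432}&=\mo{443210}+2\mo{442211}+2\mo{433220}+6\mo{432221}+12\mo{332222},\\
q_{5421}&=\mo{432210}+2\mo{422211}+3\mo{332220}+8\mo{322221},\\
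q_{54321}&=\mo{543210}+2\mo{542211}+2\mo{443310}+4\mo{443211}+2\mo{533220}\\
&\quad+6\mo{532221}+6\mo{433320}+14\mo{433221}+36\mo{333222}.
\end{align*}

\begin{lemma}\label{Lsix}
For $r=1$ and for all large $r$,
\begin{align*}
t_r(433210)&=q_{5431},\\
t_r(443210)&=q_{5432},\\
t_r(432210)&=q_{5421}-\mo{332220}-2\mo{322221},\\
t_r(543210)&=q_{54321}-2\mo{333222}.
\end{align*}
\end{lemma}

\begin{proof}
Let $r$ be large. Since $t_r(\nu)\leq t(\nu)$, it is enough to show in each case that $t_r(\nu)$ is at least the stated polynomial and that $t(\nu)$ is at most this polynomial. In the first two cases the second inequality is part of Lemma \ref{Lind}.

We will need the polynomials $p_{\ba,\eta}$ below. In each row, the paths are the orderings by decreasing size of the listed sets, where one of the alternatives in braces is chosen.
{\footnotesize
\[\begin{array}{c|c|l|l}
\ba&\eta&\text{sets}&p_{\ba,\eta}\\ \hline
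5431&432211&1234,123,12,12,1,3&v+v^3\\
&333220&123,123,123,12,14,\varnothing&v^2+v^4\\
&332221&123,123,12,12,\{34,1\mid14,3\}&v+4v^3+v^5\\ \hline
5432&442211&1234,1234,12,12,1,3&v+v^3\\
&433220&1234,123,123,12,14,\varnothing&v+v^3\\
&432221&1234,123,12,12,\{34,1\mid14,3\}&1+4v^2+v^4\\
&332222&123,123,12,12,14,34&v+5v^3+5v^5+v^7\\ \hline
5421&422211&1234,12,12,12,1,3&v^2+v^4\\
&332220&123,123,12,12,14,\varnothing&1+v^2+v^4\\
&322221&123,12,12,12,\{34,1\mid14,3\}&1+5v^2+v^4+v^6\\ \hline
54321&333222&123,123,12,\{125,14,34\mid&v^{-1}+8v+18v^3\\
&&\qquad145,12,34\mid345,12,14\}&\qquad+8v^5+v^7
\end{array}\]}

{\bf Case 1:} $\nu=433210$. All degrees in the table are positive, so $t_r(\nu)=q_{5431}$ by Lemma \ref{Lgraded}.

{\bf Case 2:} $\nu=443210$. By Lemma \ref{Lgraded}, $t_r(\nu)=q_{5432}-c\,t_r(432221)$ with $c\in\{0,1\}$. By duality, $t_r(432100)$ is
\[\mo{432100}+2\mo{422110}+2\mo{332200}+(6-c)\mo{322210}\]
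plus a multiple of $\mo{222211}$.

Apply Lemma \ref{Lrec} to the weight $432100$ and to $\xi=555433$. The relevant simple module is $L(544444)$. The hypothesis holds, since any $\kappa\neq0$ of the right size would make the first entry at least 7. The exponents which contribute to the sum are
\[012223,\quad012214,\quad012043,\quad010423,\quad003223,\quad003214,\]
and the sum is $(6-c)-2-1-1-2+1=1-c$. On the other hand, removing three columns and applying the Schur functor gives
\[[\Delta(555433):L(544444)]=[\Delta(2^3,1):L(2,1^5)]=[S^{(4,3)}:D^{(6,1)}]=1,\]
by \cite[Theorem 24.15]{jb}. So $c=0$.

{\bf Case 3:} $\nu=432210$. For $r$ large and for $r=1$, Lemma \ref{Lthree} gives
\[t_r(332220)=\mo{332220}+\mo{322221},\qquad t_r(322221)=\mo{322221}.\]
By Lemma \ref{Lgraded}, for large $r$ each of these occurs at most once in $q_{5421}$, and $t_r(422211)$ does not occur. This gives the lower bound on $t_r(\nu)$. For the upper bound on $t(\nu)$ we show that both do occur when $r=1$.

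As $t(\nu)$ is self-dual, its coefficients at $332220$ and $422211$ are equal, so both are at most 2. Since $422211$ does not dominate $332220$, it follows that $c_1(5421,332220)\geq1$.

Now let $\eta=322221$, so that $X^0,X^1,X^2$ have dimensions $6,5,1$. The flags in $Y_\eta$ are
\[K_1=V_1+X^1+X^2,\qquad K_2=V_1+V_2+X^2,\qquad K_3=V_2.\]
Here $V_2$ is a line in the 4-dimensional space $X^1\cap\ker u$, and $V_1\subseteq X^0$ is a line with $uV_1\subseteq V_2$. So $Y_\eta$ is the bundle $\PP(V_2+1)$ over $\PP^3$. We have $R_1=6-V_1$, $R_2=5-V_2$, $R_3=V_1+1$ and $R_4=V_2$. With $U:=4-V_2$, formula \eqref{Etan} gives
\[TE_{5421}=\bigl(V_2^*U+V_1^*(V_2+1-V_1)\bigr)+U^*V_1+V_2+41.\]
The bracket is $TY_\eta$ and $\dim O_\eta=41$, so $\cN=U^*V_1+V_2$. By \eqref{Epush},
\[\int_{Y_\eta}e(\cN)=\pm\int_{\PP^3}h_2(2V_2)\,e(V_2)=\pm3.\]
This is odd, so $c_1(5421,\eta)\geq1$ by Lemma \ref{Lgeom}.

{\bf Case 4:} $\nu=543210$. By Case 2, $c_r(54321,\eta)$ is the multiplicity of $P^{\sigma_r+\eta}$ in $f_1P^{\sigma_r+443210}$. Let $\eps_1(\eta)$ be the number of normal 1-nodes of $\sigma_r+\eta$. This is the maximum, over $j\geq0$, of the number of odd entries minus the number of even entries among $\eta_1,\ldots,\eta_j$. We have $\eps_1(443210)=0$. By the modular branching rules (\cite[Theorem 11.2.10]{kl}, \cite[Lemma 3.6]{mo1}), at most one $\eta$ with $\eps_1(\eta)\leq1$ occurs. Since $\nu$ occurs and $\eps_1(\nu)=1$, the weights $542211$, $443310$, $443211$ and $433221$ do not occur.

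For large $r$ the coefficient of $y^\eta$ in $t_r(\nu)$ is $[S^{\sigma_r+\eta}:D^{\sigma_r+\nu}]$. By James' row removal theorem \cite{j3}, the coefficients of $t_r(\nu)$ at $533220$ and $532221$ equal those of $t_r(443210)$ at $433220$ and $432221$. These are 2 and 6. By duality the coefficient at $433320$ is 6 as well. All three agree with the coefficients of $q_{54321}$, so these three weights do not occur either.

Only $\eta=333222$ is left, and $t_r(\eta)=t(\eta)=\mo\eta$. By the table and Lemma \ref{Lgraded}, $c_r(54321,\eta)\leq2$.

For $r=1$ we apply Lemma \ref{Ltower} with $(a,b,s)=(1,1,3)$. Then $Z=\PP^2$ and $V_2=2W$ on $Z$. Taking $\be=\varnothing$ and $g=e(W)$ gives
\[\int_{Y_\eta}e(\cN)\,e(W)=\int_{\PP^2}h_1(3W)\,e(W)=3\neq0\quad\text{in }\F_2.\]
So the form pairs $H^0$ non-trivially with $H^2$, and also $H^2$ with $H^0$. By Lemma \ref{Lgeom}, $c_1(54321,\eta)\geq2$.
\end{proof}

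\begin{proof}[Proof of Theorem \ref{Tthree}]
By Lemmas \ref{Lthree} and \ref{Lsix} and duality, $t(\nu)=t_r(\nu)$ for every restricted $\nu$ and large $r$. So \eqref{main} holds by Lemmas \ref{Lstable} and \ref{Lvis}.

Table \ref{tab} is obtained by substituting the same lemmas into \eqref{EC}. To compute $\theta\mo\eta$, split the multiset $\eta$ into an ordered list of three unordered pairs in all possible ways. A pair $\{j,j'\}$ in position $i$ contributes $x_i^{j+j'}$, multiplied by
\[1,\quad\sqrt2,\quad0,\quad-\sqrt2,\quad-2,\quad-\sqrt2\]
according as $|j-j'|=0,1,2,3,4,5$. The formula for $C_{\ga+(2,2,2)}$ holds since adding $(2,2,2)$ to $\ga$ adds $(1^6)$ to $\overline\ga$.
\end{proof}

\section{Proof of Theorem \ref{Tfail}}\label{s6}

Let $m\geq4$, and put $\ba:=(6,5,4,3,2)$ and $\bb:=(2,2,6,5,4,3,2)$. We have $F_1^{(2)}F_0^{(2)}1=e_2(y^2)$, and the operators $F_i^{(a)}$ commute with multiplication by polynomials in the $y_j^2$. Hence
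\begin{equation}\label{Eab}
q_\bb=e_2(y^2)\,q_\ba.
\end{equation}
Also $\dim E_\ba=155$ and $\dim E_\bb=239$.

\begin{lemma}\label{Lzero}
We have $c_1(\ba,(3^4,2^4))=0$ and $c_1(\ba,(5^2,3^2,2^2))=0$.
\end{lemma}

\begin{proof}
For $\nu=(3^4,2^4)$ we use Lemma \ref{Ltower} with $(a,b,s)=(2,1,4)$. On $Z$ we have $V_2=2W-M$ for a line bundle $M$. Put $z:=e(M)$, and let $w_1,w_2$ be the Chern classes of $W$. In $H^*(Z,\F_2)$ every monomial of degree greater than 4 in $w_1,w_2$ vanishes, where $w_i$ has degree $i$, and
\[w_1^3=0,\qquad w_1^2w_2=w_2^2,\qquad z^4=w_1^2z^2+w_2^2.\]
In particular $(1+w_1+w_2)^4=1$. So for the class $2V_2-W=3W-2M$ we get
\[\sum_jh_j=(1+w_1+w_2)^{-3}(1+z)^2=(1+w_1+w_2)(1+z^2).\]
Thus $h_1=w_1$, $h_2=w_2+z^2$, $h_3=w_1z^2$ and $h_4=w_2z^2$. The three Schur classes in Lemma \ref{Ltower} are
\begin{align*}
s_{(2,2)}&=h_2^2+h_1h_3=w_2^2+z^4+w_1^2z^2=0,\\
s_{(3,2)}&=h_2h_3+h_1h_4=w_1z^4=0,\\
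s_{(3,3)}&=h_3^2+h_2h_4=(w_1^2+w_2)z^4+w_2^2z^2=0.
\end{align*}
So the intersection form is zero, and the first claim follows from Lemma \ref{Lgeom}.

Now let $\nu=(5^2,3^2,2^2)$. Comparing dimensions, any flag in $Y_\nu$ has $K_1=uX_\nu$ and $K_4=X^4$. The flag is then determined by the odd part of $K_2$. This is the sum of $X^3$ and a line in the plane $X^1\cap\ker u$. So $Y_\nu=\PP^1$. As $\dim O_\nu=152$, this curve lies in a smooth variety of dimension 3, and the intersection form is zero for reasons of dimension.
\end{proof}

\begin{lemma}\label{Lnonzero}
We have $c_1(\bb,(5^2,3^2,2^4))>0$.
\end{lemma}

\begin{proof}
Let $\nu=(5^2,3^2,2^4)$. The spaces $X^0,\ldots,X^4$ have dimensions $8,8,4,2,2$, and $\dim O_\nu=212$. So we intersect cycles in a smooth variety of dimension 27. Put $I:=X^0\cap\ker u^2$ and $J:=X^0\cap\ker u^3$. Then $I\subseteq J$, and their dimensions are 4 and 6.

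For any flag in $Y_\nu$ there is a 6-dimensional subspace $H\subseteq X^0$ with
\[K_1=H+uX_\nu,\qquad K_2=H+uH+u^2X_\nu.\]
We define two smooth closed subvarieties of $Y_\nu$.

The first, $Y$, is given by $H=J$. In this case $K_2\cong X_{(3^4,2^4)}$. So $Y$ is the variety of Lemma \ref{Ltower} for $(a,b,s)=(2,1,4)$, and $\dim Y=15$.

The second, $Y'$, is parametrised by a line $V\subseteq I$ and a subspace $H\supseteq V$. Its flags continue with
\begin{align*}
K_3&=uH+u^2X_\nu,&K_4&=uV+u^2X_\nu,\\
K_5&=uV+X^3+X^4,&K_6&=X^4.
\end{align*}
It is a bundle over $\PP(I)=\PP^3$ with fibre $\Gr(5,7)$, so $\dim Y'=13$.

The scheme $Y\cap Y'$ is the fibre of $Y'$ over $H=J$, which is the smooth variety $\PP(I)$. So the intersection is clean, with an excess bundle of rank $27-15-13+3=2$. We compute this bundle up to trivial summands.

On $Y$ the first two layers of the flag are trivial bundles, and so are the even and odd parts of $K_2$. By \eqref{Etan}, the normal bundle of $Y$ therefore has the class $\cN=U_1^*V_1+U_2^*V_2$ of Lemma \ref{Ltower}. On $\PP(I)$ the bundles $V_1$, $W$ and $U_2$ are trivial of rank 2, while $V_2=V+2$ and $U_1=4-V$. So $\cN$ restricts to $2V-2V^*$. The normal bundle of $\PP(I)$ in $Y'$ is $(J/V)^*(X^0/J)$, which is $-2V^*$. The excess bundle is the difference of these two classes, namely $2V$.

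The cycles $[Y]$ and $e(V)\cap[Y']$ have dimensions 15 and 12. By the excess intersection formula their intersection number is
\[\int_{\PP^3}e(V)^2\,e(V)=\pm1.\]
The lemma follows from Lemma \ref{Lgeom}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tfail}]
Suppose that \eqref{main}, and so \eqref{Efac}, holds whenever $|\ga|+4|\al|\in\{20,24\}$. Apply $\theta$ to \eqref{Eab}. Since $\theta e_2(y^2)=\chi_{(1)}$, Lemma \ref{Lvis} gives
\[\sum_{\ga,\al}c_1(\bb,\overline\ga+2\dup(\al))\,\theta t(\overline\ga)\chi_\al=\sum_{\ga,\al}c_1(\ba,\overline\ga+2\dup(\al))\,\theta t(\overline\ga)\chi_\al\chi_{(1)}.\]
Each $\chi_\al\chi_{(1)}$ is a linear combination of polynomials $\chi_\be$. By \eqref{Efac} and Lemma \ref{Lvis}, the products $\theta t(\overline\ga)\chi_\be$ of degree 24 are linearly independent. So we may compare the terms with $\overline\ga=(1^4,0^{N-4})$.

On the left there is a non-zero such term, by Lemma \ref{Lnonzero}, because
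\[(5^2,3^2,2^4)=(1^4)+2\dup(2,1,1,1).\]
Hence $c_1(\ba,\eta)>0$ for some $\eta=(1^4)+2\dup(\al)$ with $|\al|=4$. By Lemma \ref{Lind}, $\eta$ is dominated by $\ba'=(5,5,4,3,2,1)$. This leaves only $\al=(1^4)$ and $\al=(2,1,1)$. Then $\eta$ is $(3^4,2^4)$ or $(5^2,3^2,2^2)$, contrary to Lemma \ref{Lzero}.
\end{proof}

\appendix

\section{Examples}\label{app}

For $m=2$, Theorem \ref{Tall} gives $C_{\ga+(2,2)}=(x_1x_2)^2C_\ga$ and
\begin{align*}
C_{00}&=1,&C_{10}&=\mo{10},&C_{20}&=\mo{20}+2\mo{11},&C_{30}&=\mo{30},\\
C_{21}&=\mo{21},&C_{31}&=2\mo{31},&C_{41}&=\mo{41},&C_{51}&=2\mo{51}+2\mo{42}.
\end{align*}
For instance,
\[\mathcal D_{(10,2)}=C_{51}A_{(5,1)}=2A_{(10,2)}+2A_{(9,3)}+2A_{(7,5)},\]
which agrees with the column of $D^{(6,4,2)}$ in \cite[Appendix A]{mo1}.

For $m=3$, take $\mu=(19,5,1)$, so that $\ga=\al=(2,0,0)$ and $\dbl(\mu)=(10,9,3,2,1)$. The tilting $\GL_3$-module of highest weight $(2,0,0)$ has character $s_{(2)}+s_{(1,1)}$. So by Theorem \ref{Tthree},
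\[\mathcal D_\mu=\bigl(\mo{200}+2\mo{110}\bigr)\bigl(A_{(17,5,1)}+A_{(13,9,1)}\bigr).\]
Thus $D^{(10,9,3,2,1)}$ has multiplicity 1 in $S(\la,0)$ for $\la$ equal to
\[(19,5,1),\ (17,7,1),\ (17,5,3),\ (15,9,1),\ (13,11,1),\ (13,9,3),\]
and multiplicity 2 for $\la$ equal to
\[(18,6,1),\ (18,5,2),\ (17,6,2),\ (14,10,1),\ (14,9,2),\ (13,10,2).\]
It occurs in no other spin representation labelled by a partition with at most three parts.

\end{document}
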